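\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{questionintro}[thmintro]{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\wt}{\widetilde}
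\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title[Young tableaux with restricted runs]{The Bethe ansatz and a finiteness theorem for Young tableaux with restricted runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kauers and Zeilberger conjectured that rectangular standard Young tableaux with at least three rows and restricted run lengths are generally not counted by P-recursive sequences. We prove this for three rows. If the same set of run lengths is allowed in each row, and is required to contain a given set with greatest common divisor one, then only finitely many choices give a P-recursive sequence. If finite sets of forbidden lengths are chosen independently in the three rows, then almost all choices give an irrational critical exponent.
\par
For the first result we describe the logarithmic terms in the resolvent of a symmetric Wiener--Hopf operator on the quadrant. A positivity argument shows that P-recursiveness forces a certain harmonic function to be reflected by the corner without scattering. The sets of run lengths with this property are isolated.
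\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a non-empty set of positive integers. A \emph{run} of a standard Young tableau is a maximal string of consecutive integers lying in one row. We denote by $a_S(n)$ the number of standard Young tableaux of shape $(n,n,n)$ whose run lengths all belong to $S$. When every length is allowed,
\[
a_S(n)=\frac{2\,(3n)!}{n!\,(n+1)!\,(n+2)!}.
\]
This sequence is \emph{P-recursive}: it satisfies a non-trivial linear recurrence with polynomial coefficients. Kauers and Zeilberger \cite{KZ} conjectured that, for rectangles with more than two rows, restricting the runs ``generally'' destroys this property. They left the meaning of that word open. For three rows we prove the following form of their conjecture (Theorem~\ref{thm:finite} below).

\begin{thmintro}\label{intro:finite}
Let $S_0$ be a set of positive integers with greatest common divisor $1$. There are only finitely many sets $S\supset S_0$ such that $a_S$ is P-recursive.
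\end{thmintro}

Here are two consequences. The choice $S_0=\{1\}$ gives:

\begin{corintro}
For every large enough $m$, each of the following conditions defines a sequence which is not P-recursive: no run has length $m$; all runs have length at most $m$; no run length is divisible by $m$; all run lengths are congruent to $1$ modulo $m$.
\end{corintro}

A random set contains one of the pairs $\{2j-1,2j\}$, $1\le j\le J$, with probability $1-(3/4)^J$. Taking these pairs for $S_0$, we get:

\begin{corintro}
Among the $2^N$ sets $S$ containing all the integers larger than $N$, the proportion for which $a_S$ is P-recursive tends to $0$ as $N\to\infty$.
\end{corintro}

In \cite{KZ} the restriction may also depend on the row. That paper ends by asking whether the resulting sequences always behave like $C\mu^nn^{\vartheta}$, with $\mu$ algebraic and $\vartheta$ rational. Our second result (Theorem~\ref{thm:rows}) proves the three-row conjecture in this setting and answers the question in the negative.

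\begin{thmintro}\label{intro:rows}
Choose three subsets $F_1,F_2,F_3$ of $\{1,\dots,N\}$ independently and uniformly. Let $a(n)$ count the standard Young tableaux of shape $(n,n,n)$ in which no run of row $i$ has its length in $F_i$. With probability tending to $1$ as $N\to\infty$, the sequence $a$ is not P-recursive, and it is not asymptotic to $C\mu^nn^\vartheta$ for any $C,\mu>0$ and $\vartheta\in\QQ$.
\end{thmintro}

These results have two limitations. We prove nothing about four or more rows. Moreover, Theorem~\ref{intro:finite} rests on compactness and does not list the exceptions. We therefore ask:

\begin{questionintro}
Is $a_S$ P-recursive for some $S$ with greatest common divisor $1$, other than $\{1\}$ and the set of all positive integers?
\end{questionintro}

\subsection*{Background}
For two rows, the restrictions considered in \cite{KZ} lead to algebraic generating series \cite{EZ}. For three rows, Kauers and Zeilberger examined two sets, $\{2,3,4,\dots\}$ and $\{1,3,5,\dots\}$. They conjectured that neither gives a P-recursive sequence, and that both sequences grow like $C\mu^nn^{-4}$. Padhi \cite{Pa} obtains these asymptotics. Non-P-recursiveness for the two sets is proved in the recent preprint \cite{Two}, which is the work closest to ours. Theorem~\ref{intro:finite} concerns arbitrary sets, although, being ineffective, it does not imply those two cases.

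A standard way to show that a sequence of quadrant excursions is not P-recursive is due to Bostan, Raschel and Salvy \cite{BRS}. One proves that the exponent in the asymptotics of Denisov and Wachtel \cite{DW} is irrational. Theorem~\ref{intro:rows} follows this strategy, combined with a counting argument. The strategy fails when the three rows are treated alike, because symmetry then makes the exponent an integer. The preprint \cite{Two} uses instead the successive powers of the logarithm in the singular expansion, and so do we. Logarithmic terms in the asymptotics of quadrant walks had been found earlier by Elvey Price, Nessmann and Raschel \cite{ENR}. We use no result from \cite{Pa}, \cite{Two} or \cite{ENR}.

\subsection*{Approach}
The generating series of $a_S$ is a matrix entry of the inverse of a Wiener--Hopf operator on the quadrant, whose symbol is invariant under the symmetric group $\mathfrak S_3$. The reflection principle of Gessel and Zeilberger \cite{GZ} does not apply to this operator. We correct it with two-body factors, as in the Bethe ansatz \cite{Be}, and with boundary layers. This gives solutions up to an error concentrated near the corner. The kernel method and an orbit sum (see \cite{FIM,BMM}) then yield a complete expansion of the resolvent at the critical point.

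The proof of Theorem~\ref{intro:finite} has two further steps. First, the coefficients of the powers of the logarithm are the moments of an operator which is symmetric for a semi-definite form. If they vanish from some point on, they vanish from the second one on. A certain harmonic function then has no scattered part at all, which amounts to infinitely many conditions on $S$. Second, we show that two distinct sets which agree on a long initial segment cannot both satisfy these conditions.

\subsection*{Links with scattering theory}
In the second step we test an orthogonality relation against solutions with complex momenta. This is reminiscent of the proof by Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} that a potential with a corner scatters every incident wave, and we borrow their terminology. Here the momenta stay bounded. The large parameter is the first run length on which the two sets differ.

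\section{Wiener--Hopf background}

P-recursiveness will be used only through the following theorem of Andr\'e, Chudnovsky and Katz on $G$-functions.

\begin{thm}[see {\cite[\S3]{An}}]\label{thm:G}
Let $(a_n)$ be a P-recursive sequence of integers such that $\sum a_nz^n$ has a positive radius of convergence. Near any $z_0\in\CC$, every branch of this series is a finite sum of terms $(z_0-z)^\alpha\log^j(z_0-z)\,g(z)$, with $\alpha\in\QQ$, $j\in\ZZ_{\ge0}$ and $g$ holomorphic at $z_0$.
\end{thm}

Let $\Omega=\ZZ_{\geq0}^2$. For $\la=(x,y)\in\Omega$ we write $|\la|=x+y$. Set
\[
\ee_1=(1,0),\qquad \ee_2=(-1,1),\qquad \ee_3=(0,-1).
\]
Read the entries of a tableau in increasing order, and take the step $\ee_i$ for each entry in row $i$. This identifies the tableaux of shape $(n,n,n)$ with the walks of length $3n$ in $\Omega$ from $0$ to $0$. Runs become maximal strings of equal steps. We call a walk in $\Omega$ \emph{admissible} if its run lengths belong to $S$.

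Until the end of \S\ref{sec:finite} we assume that $\gcd S=1$. Let $R(z)=\sum_{m\in S}z^m$, define $r\in(0,1)$ by $R(r)=1/2$, and put
\[
\rho(X)=\frac{R(rX)}{1+R(rX)}=\sum_{m\ge1}\rho_mX^m .
\]
This function is holomorphic near the closed unit disc, and $\rho(1)=1/3$. Functions on $\Omega$ are extended by zero to $\ZZ^2$. For $\la\in\Omega$ we set $(T_ih)(\la)=h(\la+\ee_i)$. By convexity, $(T_i^mh)(\la)=h(\la+m\ee_i)$. We study the following operator and its symbol:
\[
\cK_\eps=1-\sum_{i=1}^3\rho(e^{-\eps}T_i),\qquad
K_\eps(p)=1-\rho(e^{-\eps}A)-\rho(e^{-\eps}B)-\rho(e^{-\eps}C).
\]
Here and below, $p=(A,B,C)$ with $ABC=1$. We write $\TT$ for the torus $|A|=|B|=|C|=1$, and $p_0=(1,1,1)$. The index $\eps$ is dropped when it is $0$. The letter $c$ denotes positive constants, and $\one_\mu$ is the indicator function of the point $\mu$.

\begin{lemma}\label{lem:coercive}
On $\TT$, for small $\eps\ge0$,
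\[
\re K_\eps\ge c\,(\eps+|A-1|^2+|C-1|^2),\qquad c\,|K|\le |A-1|^2+|C-1|^2 .
\]
For small $\eps>0$, the operator $\cK_\eps$ has an inverse on $\ell^2(\Omega)$ of norm $O(1/\eps)$. The number $(\cK_\eps^{-1}\one_\mu)(\la)$ is the sum of $(re^{-\eps})^{\mathrm{length}}$ over the admissible walks from $\la$ to $\mu$.
\end{lemma}

\begin{proof}
For $|z|\le1/2$ we have
\[
\re\frac z{1+z}\le\frac{|z|}{1+|z|},\qquad \frac13-\re\frac z{1+z}\ge c\,\Big|z-\frac12\Big|^2.
\]
Since $\gcd S=1$, we also have $|R(rX)-1/2|\ge c|X-1|$ for $|X|\le1$. This gives the lower bound. The upper bound holds because $K$ is symmetric and vanishes at $p_0$, so that its differential vanishes there too. The bound on the inverse follows from Parseval's formula. In the same way, $\cK_\eps^{-1}$ is a holomorphic function of $t=re^{-\eps}$ in the disc $|t|<r$.

Let $h(\la)$ be the formal generating series in $t$ of the admissible walks from $\la$ to $\mu$, and $g_i(\la)$ that of the walks beginning with $\ee_i$. As in the classical enumeration of Smirnov words, $h=\one_\mu+\sum g_i$ and $g_i=R(tT_i)(h-g_i)$. Hence $g_i=\rho(e^{-\eps}T_i)h$ and $\cK_\eps h=\one_\mu$.
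\end{proof}

Let $\cE$ be the space of functions on $\Omega$ which are $O(e^{-\delta|\la|})$ for some $\delta>0$. A holomorphic family in $\cE$ is understood to satisfy such a bound uniformly. Let $\cE'$ be the space of functions which are $O(e^{\delta|\la|})$ for every $\delta>0$. We use the symmetric bilinear form
\[
[g,h]=\sum_{(x,y)\in\Omega}g(y,x)\,h(x,y).
\]
Since $[g,T_ih]=[T_{4-i}\,g,h]$, the operator $\cK_\eps$ is symmetric for this form.

Let $\cH$ be the completion of the space of finitely supported functions on $\Omega$ for the norm $\|\nabla h\|_{\ell^2(\ZZ^2)}$, where $\nabla$ is the discrete gradient. It contains $\ell^2(\Omega)$. An element $h\in\cH$ is a function satisfying $|h(x,y)|\le\sqrt{x+1}\,\|\nabla h\|$, and its restrictions to the two axes are square summable.

\begin{lemma}\label{lem:green}
For $f\in\cE$ there is a unique $\cG f\in\cH$ with $\cK\cG f=f$. It is the pointwise limit of $\cK_\eps^{-1}f$ as $\eps\to0^+$. The operator $\cG$ is symmetric.
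\end{lemma}

\begin{proof}
Existence and uniqueness follow from Lemma~\ref{lem:coercive} and the Lax--Milgram theorem. The same lemma shows that $\cK_\eps^{-1}f$ is bounded in $\cH$. Each weak limit point solves $\cK h=f$, and so equals $\cG f$. Symmetry passes to the limit.
\end{proof}

We shall need a Wiener--Hopf factorization which respects the symmetry of the symbol.

\begin{lemma}\label{lem:WH}
For $(\eps,C)$ near $(0,1)$ and $A$ near the unit circle,
\begin{equation}\label{eq:WH}
K_\eps(A,B,C)=\big(s(C)-A-B\big)\,k(A;C)\,k(B;C).
\end{equation}
The functions $s$ and $k$ depend holomorphically on $(\eps,C)$ and are real for real arguments, and $k(\,\cdot\,;C)$ is holomorphic without zeros near the closed unit disc. For $\eps=0$ and $C$ near any other point of the unit circle, there is a holomorphic factorization of the same kind without the factor $s(C)-A-B$.
\end{lemma}

\begin{proof}
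The function $X\mapsto K_\eps(X,1/(XC),C)$ is invariant under $X\mapsto1/(XC)$. For $(\eps,C)=(0,1)$ it is positive on the unit circle, except for a double zero at $1$. For nearby parameters it has two zeros near the circle. Their product is $1/C$, and we call their sum $s(C)$. The quotient by $s(C)-X-1/(XC)$ has an invariant logarithm $\sum_{j\in\ZZ}c_jX^j$, so that $c_{-j}=c_jC^{-j}$. Take $k(X;C)=\exp(c_0/2+\sum_{j>0}c_jX^j)$. Near the other points of the circle $\re K>0$, and we take the logarithm of $K$ itself.
\end{proof}

Finally we extend the form $[\,\cdot\,,\cdot\,]$ to some divergent sums. Fix $\delta>0$ with $\rho_m=O(e^{-2\delta m})$; we shall decrease $\delta$ when necessary. A function on $\Omega$ is \emph{quasi-exponential} if it is the sum of a term $O(e^{-\delta|\la|})$ and of finitely many products $g_1(x)g_2(y)$ of the following kind. Each $g_i(n)$ is either $O(e^{-\delta n})$, or equal to $n^j\xi^n$ with $|\log \xi|<\delta/10$. We call the numbers $\xi$ the \emph{multipliers} in the corresponding variable.

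If $g$ and $h$ are quasi-exponential, then $\sum g(y,x)h(x,y)z_1^xz_2^y$ extends meromorphically to $|z_1|,|z_2|<e^{\delta/2}$. We say that $g$ and $h$ are \emph{non-resonant} if no multiplier of $g$ in one variable is the inverse of a multiplier of $h$ in the other variable. The extension is then holomorphic at $(1,1)$, and we define $[g,h]$ to be its value there.

\begin{lemma}\label{lem:reg}
If $g$ and $h$ are quasi-exponential and non-resonant, then for small $\eps$
\[
[g,\cK_\eps h]=[g,h]-\sum_{i,m}\rho_me^{-m\eps}[g,T_i^mh]=[\cK_\eps g,h].
\]
\end{lemma}

\begin{proof}
The series defining $[g,T_i^mh]$ runs over a translate of $\Omega$. After multiplication by a polynomial which does not depend on $m$ and does not vanish at $(1,1)$, it is holomorphic in the bidisc above and is $O(e^{\delta m})$ there. So we may sum over $m$. This series differs by a monomial factor from the one defining $[T_{4-i}^mg,h]$, and the monomial equals $1$ at $(1,1)$.
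\end{proof}

\section{Bethe functions over the quadrant}

Near $p_0$, the equation $K_\eps(p)=0$ defines a symmetric holomorphic function $\eps=\eps(p)$. Its quadratic part is a positive multiple of $\log^2A+\log^2B+\log^2C$. By the equivariant Morse lemma \cite{Ar}, there are coordinates $(u,v)$ at $p_0$, on which $\mathfrak S_3$ acts linearly, such that $\eps=uv$. With $\omega=e^{2\pi i/3}$ and a constant $c_0>0$, we can choose them so that, to first order,
\begin{equation}\label{eq:coords}
\begin{gathered}
\log A=ic_0(\omega u-\omega^2v),\qquad \log B=ic_0(u-v),\\
\log C=ic_0(\omega^2u-\omega v).
\end{gathered}
\end{equation}
The transposition of $A,B$ sends $(u,v)$ to $(-\omega^2v,-\omega u)$, and that of $B,C$ sends it to $(-\omega v,-\omega^2u)$. The function
\[
I=u^3-v^3
\]
is invariant. On a curve $uv=\eps$ we have $dI=3(u^3+v^3)\,du/u$. The anti-invariant germs are divisible by $\Delta=(A-B)(A-C)(B-C)$, which is the product of $u^3+v^3$ and a unit.

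Since $A+B=s(C)$, a germ symmetric in $A,B$ is a holomorphic function of $(\eps,C)$. Likewise, a germ symmetric in $B,C$ is a holomorphic function of $(\eps,A)$. From now on, objects depending on a point $p$ near $p_0$ are taken at $\eps=\eps(p)$.

Put $\beta(X;Y)=1/(Xk(X;Y))$ and define a sequence $\phi_{A,B,C}$ by
\[
\sum_{x\ge0}\phi_{A,B,C}(x)X^{-x}=\frac1{B\,(1-A/X)\,k(1/(XC);C)} .
\]
The difference $\phi_{A,B,C}(x)-\beta(B;C)A^x$ decays exponentially. Set
\[
F_1=\beta(C;A)\beta(C;B),\qquad F_2=\beta(B;C)\beta(C;B).
\]
Then $F_1$ is symmetric in $A,B$, and $F_2$ is symmetric in $B,C$. Moreover $F_1\beta(B;C)=F_2\beta(C;A)$. We call this common value $F_0$ and define
\[
M_p(x,y)=F_1\,\phi_{A,B,C}(x)\,C^{-y}+F_2\,\phi_{B,C,A}(y)\,A^{x+y}-F_0\,A^xC^{-y}.
\]
Thus
\begin{equation}\label{eq:M}
M_p(x,y)=F_0A^xC^{-y}+l_1(x)C^{-y}+l_2(y)A^x,
\end{equation}
where $l_1$ and $l_2$ decay exponentially and depend holomorphically on $p$.

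\begin{lemma}\label{lem:defect}
There is a holomorphic family $E_p\in\cE$ such that
\[
\cK_\eps M_p=F_1k(0;C)\,C^{-y}\,\one_{x=0}+F_2k(0;A)\,A^x\,\one_{y=0}+E_p .
\]
\end{lemma}

\begin{proof}
Consider the operator with symbol $K_\eps$ on the half-plane $x\ge0$. On a function $\phi(x)C^{-y}$, it acts by multiplying $\sum\phi(x)X^{-x}$ by $K_\eps(X,1/(XC),C)$ and deleting the positive powers of $X$. For $\phi=\phi_{A,B,C}$ the product is $(1-X/B)k(X;C)$, by \eqref{eq:WH}. The result is therefore $k(0;C)C^{-y}\one_{x=0}$.

The function $M_p$ differs from $F_1\phi_{A,B,C}(x)C^{-y}$ by the term $l_2(y)A^x$ and by the truncation to $y\ge0$. For $p$ close to $p_0$, the effect of both on $\cK_\eps M_p$ is exponentially small in the region $y\ge x$. The region $x\ge y$ is treated in the same way, with the half-plane $y\ge0$ and the function $\phi_{B,C,A}(y)A^{x+y}$.
\end{proof}

\begin{defn}
The \emph{Bethe function} at $p$ is $\psi_p=\sum_{\pi\in\mathfrak S_3}\sgn(\pi)M_{\pi p}$. Its \emph{defect} is $\eta_p=\cK_\eps\psi_p$. We denote by $V_0$ and $\eta_*=\cK V_0$ the values at $p_0$ of $\psi_p/\Delta$ and $\eta_p/\Delta$.
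\end{defn}

Each of the first two terms in Lemma~\ref{lem:defect} is invariant under a transposition. Hence $\eta_p$ is a holomorphic family in $\cE$, and $\eta_*\in\cE$. By Lemma~\ref{lem:reg} and continuity,
\begin{equation}\label{eq:sym}
[\psi_p,\eta_q]=[\eta_p,\psi_q]\qquad\text{if }\eps(p)=\eps(q).
\end{equation}

We record the shape of these functions for large $y$. Grouping the permutations in pairs, we find
\begin{equation}\label{eq:psiwall}
\psi_p(x,y)=\sum_{\mathrm{cyclic}}C(A-B)F_1\,w_C(x)\,C^{-y}+\sum_{X\in\{A,B,C\}}X^xl_X(y).
\end{equation}
The first sum is over the cyclic permutations of $(A,B,C)$, the $l_X$ decay exponentially, and
\begin{equation}\label{eq:w}
\sum_{x\ge0}w_C(x)X^{-x}=\frac1{(1-A/X)(1-B/X)\,k(1/(XC);C)} .
\end{equation}
After division by $\Delta$, the first sum becomes a second divided difference of the function $C\mapsto CF_1w_C(x)C^{-y}$. Therefore
\begin{equation}\label{eq:Vwall}
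V_0(x,y)=v_2(x)y^2+v_1(x)y+v_0(x)+\sum_{j=0}^3x^jl^{(j)}(y).
\end{equation}
Here the $l^{(j)}$ decay exponentially, and $v_2$ is a non-zero multiple of $w_1$. The function $V_0$ is quasi-exponential with all multipliers equal to $1$, and it is $O(|\la|^3)$ at infinity. It is unbounded on the axis $x=0$, since $w_1(0)\ne0$.

We now superpose the functions $M_p$ to obtain solutions which decay. Let $\sg$ be a holomorphic germ at $0\in\CC$, and let $d>0$ be small. For $0<\eps<d^2$, let $\Gamma_\eps$ be the path $(u,\eps/u)$, $\eps/d\le u\le d$. Let $\Gamma_0$ be the broken line from $(0,d)$ through $(0,0)$ to $(d,0)$. Set
\[
W_\eps[\sg]=\int_{\Gamma_\eps}\sg(I)\,M_p\,dI,\qquad L=\log(1/\eps).
\]
By \eqref{eq:coords} and \eqref{eq:M}, we have $M_p(\la)=O(e^{-c(u+v)|\la|})$ for small $u,v\ge0$. Hence $W_\eps[\sg]\in\ell^2(\Omega)$, and
\begin{equation}\label{eq:decay}
W_0[\sg]=O(|\la|^{-3}),\qquad W_0[\sg]=O(|\la|^{-6})\ \text{ if }\sg(0)=0 .
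\end{equation}
Changing $d$ modifies $W_\eps[\sg]$ by a family in $\cE$ which is holomorphic at $\eps=0$. For this reason the choice of $d$ plays no role below.

\begin{lemma}\label{lem:packet}
We have $W_\eps[\sg]=W^\circ[\sg]+L\,\Pi[\sg]$, where $W^\circ[\sg]$ and $\Pi[\sg]$ are holomorphic at $\eps=0$, with Taylor coefficients in $\cE'$. Their images under $\cK_\eps$ are holomorphic families in $\cE$. Moreover, for a constant $\kappa\neq0$,
\begin{equation}\label{eq:Pi}
\Pi[\sg]=\frac1{12\pi i}\oint\sg(I)\,\psi_p\,dI=\kappa\,\eps^3\big(\sg(0)V_0+O(\eps)\big),
\end{equation}
where the integral is over the circle $|u|=|v|$ in the curve $uv=\eps$.
\end{lemma}

\begin{proof}
The integral of $u^jv^{j'}du/u$ over $\Gamma_\eps$ is
\[
\frac{\eps^{j'}d^{j-j'}-\eps^jd^{j'-j}}{j-j'}\quad\text{if }j\ne j',\qquad \eps^j(L+2\log d)\quad\text{if }j=j'.
\]
So if $\Phi$ is holomorphic near the bidisc of radius $d$, with values in a Banach space, then $\int_{\Gamma_\eps}\Phi\,du/u-\frac L{2\pi i}\oint\Phi\,du/u$ is holomorphic at $\eps=0$. This gives the decomposition, with $\Pi[\sg]=\frac1{2\pi i}\oint\sg M_p\,dI$. The Taylor coefficients lie in $\cE'$ because $d$ can be taken arbitrarily small. Transpositions reverse the orientation of the circle, so $M_p$ may be replaced by $\psi_p/6$. The constant term in $u$ of $(u^3+v^3)^2$ is $2\eps^3$, and \eqref{eq:Pi} follows.

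It remains to integrate the three terms of Lemma~\ref{lem:defect}. The term $E_p$ is covered by the computation above. The first term gives $\one_{x=0}\int g(\eps,C)C^{-y}dC$, with $g$ holomorphic near $(0,1)$. We replace the path by the straight segment, in the variable $\log C$, with the same endpoints. These endpoints are holomorphic in $\eps$, and $|C|\ge e^{cd}$ on the segment. We thus obtain a holomorphic family in $\cE$. The second term is handled in the same way, with the variable $A$.
\end{proof}

The next formula recovers $\sg$ from $W^\circ[\sg]$.

\begin{prop}\label{prop:recip}
There is an anti-invariant holomorphic germ $\chi$ at $p_0$ such that, for every $\sg$,
\[
[\psi_p,\cK_\eps W^\circ[\sg]]-[\eta_p,W^\circ[\sg]]=\chi(p)\,\sg(I(p)).
\]
\end{prop}

\begin{proof}
The left side is holomorphic and anti-invariant in $p$, and does not depend on $d$. Define $\chi$ by taking $\sg=1$. By linearity and analytic continuation, it suffices to prove that the left side vanishes when $\eps(p)>0$ and $\sg(I(p))=0$. We may assume that $p$ is much closer to $p_0$ than $d$. By \eqref{eq:sym} and \eqref{eq:Pi}, we may also replace $W^\circ$ by $W_\eps$.

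Let $q=(A',B',C')$ be a point of $\Gamma_\eps$. With finitely many exceptions, $\psi_p$ and $M_q$ are non-resonant. Lemmas~\ref{lem:reg} and~\ref{lem:defect} then give
\[
[\eta_p,M_q]=b_1(C')+b_2(A')+[\psi_p,E_q].
\]
Up to holomorphic factors, $b_1$ and $b_2$ are the meromorphic continuations of
\[
\sum_y\psi_p(y,0)\,C'^{-y}\qquad\text{and}\qquad\sum_x\psi_p(0,x)\,A'^{x}.
\]
Their only singularities near $1$ are simple poles at the coordinates of $p$. At such a pole $I=I(p)$, so the poles disappear after multiplication by $\sg(I)$.

Integrate the identity against $\sg(I)\,dI$ over $\Gamma_\eps$. We can move the first two integrals to the segments used in the proof of Lemma~\ref{lem:packet}, where the two series converge. We obtain $[\eta_p,W_\eps[\sg]]=[\psi_p,\cK_\eps W_\eps[\sg]]$, as required.
\end{proof}

\section{The resolvent and its logarithmic terms}

The functions $W_0[\sg]$ account for all the slow decay of the solutions of $\cK h=f$:

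\begin{thm}\label{thm:key}
For every $f\in\cE$ there is a holomorphic germ $\sg_f$ such that $\cG f-W_0[\sg_f]\in\cE$.
\end{thm}

\begin{defn}
Let $V=V_0-\cG\eta_*$, so that $\cK V=0$. We say that $S$ is \emph{non-scattering} if $[\eta_p,V]=0$ for all $p$ near $p_0$ such that $K(p)=0$.
\end{defn}

\begin{thm}\label{thm:rigid}
If $a_S$ is P-recursive, then $S$ is non-scattering.
\end{thm}

In this section we assume Theorem~\ref{thm:key} and deduce Theorem~\ref{thm:rigid}. The proof of Theorem~\ref{thm:key} is given in \S\ref{sec:key}.

\begin{lemma}\label{lem:nonvanish}
\begin{enumerate}
\item The germ $\chi/\Delta$ does not vanish at $p_0$.
\item For $f=\one_0$ we have $\sg_f(0)\ne0$.
\item The set $S$ is non-scattering if and only if $\sg_{\eta_*}=0$. In this case $V-V_0\in\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the curve $K(p)=0$, Theorem~\ref{thm:key} and Proposition~\ref{prop:recip} give
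\begin{equation}\label{eq:recip0}
[\psi_p,f]-[\eta_p,\cG f]=\chi(p)\,\sg_f(I).
\end{equation}
Dividing by $\Delta$ and letting $p\to p_0$, we get $[V,f]=(\chi/\Delta)(p_0)\,\sg_f(0)$. Since $\cG\eta_*$ is bounded, \eqref{eq:Vwall} shows that $V(0,y)\ne0$ for large $y$. This proves (1).

Choose $m\in S$ and $j\geq1$ with $V(0,jm)\ne0$, and put $\mu=(jm,0)$. An admissible walk ending at $\mu$ does not end with $\ee_2$. It can therefore be prolonged to $0$ by the word $(\ee_2^m\ee_3^m)^j$. By Lemmas~\ref{lem:coercive} and~\ref{lem:green},
\[
0\le\cG\one_\mu\le r^{-2jm}\,\cG\one_0.
\]
If (2) were false, \eqref{eq:decay} would give $\cG\one_\mu=O(|\la|^{-6})$. Then
\[
V(0,jm)=[V,\cK\cG\one_\mu]=[\cK V,\cG\one_\mu]=0,
\]
all the sums being absolutely convergent. This is a contradiction.

Finally, \eqref{eq:sym} implies $[\psi_p,\eta_*]=[\eta_p,V_0]$ when $K(p)=0$. For $f=\eta_*$, identity \eqref{eq:recip0} thus reads $[\eta_p,V]=\chi(p)\sg_{\eta_*}(I)$, which proves (3).
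\end{proof}

We now work with formal power series in $\eps$. Let $f\in\cE[[\eps]]$. Applying Theorem~\ref{thm:key} and Lemma~\ref{lem:packet} at each order, we find a series $\sD f\in\CC\{I\}[[\eps]]$ and a series
\begin{equation}\label{eq:G0}
G_0f\in W^\circ[\sD f]+\cE[[\eps]]\qquad\text{such that}\qquad\cK_\eps G_0f=f .
\end{equation}
Proposition~\ref{prop:recip} gives the following identity in $\CC[[u,v]]$:
\begin{equation}\label{eq:recipformal}
[\psi_p,f]-[\eta_p,G_0f]=\chi\,\sD f .
\end{equation}
We put
\[
\sN f=-\cK_\eps\Pi[\sD f],\qquad G_1f=\Pi[\sD f]+G_0\sN f,\qquad G_b=G_1\sN^{b-1}\quad(b\ge1).
\]
By \eqref{eq:Pi}, $\sN f$ belongs to $\eps^3\cE[[\eps]]$.

\begin{prop}\label{prop:expansion}
The maps $\sD$, $\sN$ and $G_b$ are well defined and $\CC[[\eps]]$-linear, and the $G_b$ are real and symmetric. For $f,g\in\cE$ there is an asymptotic expansion
\[
[\cK_\eps^{-1}f,g]\sim\sum_{b\ge0}L^b\,[G_bf,g]\qquad(\eps\to0^+),
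\]
in which $[G_bf,g]\in\eps^{3b}\CC[[\eps]]$.
\end{prop}

\begin{proof}
Make any choice in \eqref{eq:G0}, taking the zero solution at the orders below the valuation of the source. Formally,
\[
h=\sum_{b\ge0}L^bG_bf=\sum_{b\ge0}L^b\big(G_0\sN^bf+L\,\Pi[\sD\sN^bf]\big)
\]
satisfies $\cK_\eps h=\sum_bL^b(\sN^bf-L\,\sN^{b+1}f)=f$. The series $h$ is a sum of terms $\eps^aL^b(W_\eps[\sg_{ab}]+\varphi_{ab})$, with $a\ge3b$ and $\varphi_{ab}\in\cE$.

Let $h_J\in\ell^2(\Omega)$ be the finite sum of the terms with $a<J$, and let $f_J$ be the truncation of $f$ at the same order. By Lemma~\ref{lem:packet}, $\cK_\eps h_J-f_J=O(\eps^JL^J)$ in $\ell^2(\Omega)$. By Lemma~\ref{lem:coercive},
\[
\cK_\eps^{-1}f_J-h_J=O(\eps^{J-1}L^J).
\]
This proves the expansion. Since asymptotic expansions are unique, the $G_b$ do not depend on the choices made, and they inherit linearity, reality and symmetry from $\cK_\eps^{-1}$. Then \eqref{eq:recipformal} determines $\sD$, and hence $\sN$.
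\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} (assuming Theorem~\ref{thm:key})]
Write
\[
f_j=\sN^j\one_0,\qquad Q_b=[G_b\one_0,\one_0].
\]
The series $\sum_bQ_bL^b$ is the asymptotic expansion of $\sum_na_S(n)(re^{-\eps})^{3n}$. By Theorem~\ref{thm:G}, $Q_b=0$ for all large $b$. We claim that, for $j\ge1$,
\begin{equation}\label{eq:claim}
Q_{2j+1}=0\quad\Longrightarrow\quad\sD f_j=0 .
\end{equation}

The symmetry of $G_{j+1}$ gives
\[
Q_{2j+1}=[G_{j+1}f_j,\one_0]=[f_j,G_{j+1}\one_0]=[G_1f_j,f_j].
\]
Put $\Theta=\chi\,\sD f_j$. Using the symmetry of $G_0$, and then \eqref{eq:Pi} and \eqref{eq:recipformal}, we obtain
\begin{equation}\label{eq:square}
\begin{split}
Q_{2j+1}&=[\Pi[\sD f_j],f_j]-[\cK_\eps\Pi[\sD f_j],G_0f_j]\\
&=\frac1{12\pi i}\oint\chi\,(\sD f_j)^2\,dI
=\frac1{4\pi i}\oint\Theta^2\,\frac{u^3+v^3}{\chi}\,\frac{du}u .
\end{split}
\end{equation}
The integrals are taken term by term. The factor $(u^3+v^3)/\chi$ is a unit, by Lemma~\ref{lem:nonvanish}(1).

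On the other hand, \eqref{eq:sym} gives $[\psi_p,f_j]=-[\eta_p,\Pi[\sD f_{j-1}]]$. With \eqref{eq:recipformal} this yields
\[
\Theta=-[\eta_p,G_j\one_0].
\]
So $\Theta$ has real coefficients as a series in $\log A$ and $\log B$. Suppose that $\Theta\ne0$, and let $\Theta_m(u,v)$ be its non-zero homogeneous part of lowest degree $m$. By \eqref{eq:coords}, $\Theta_m$ is real when $v=\bar u$. The coefficient of $\eps^m$ in \eqref{eq:square} is then a non-zero multiple of
\[
\int_0^{2\pi}\Theta_m(e^{it},e^{-it})^2\,dt>0 .
\]
This proves \eqref{eq:claim}.

Let $j\ge1$ be minimal such that $Q_b=0$ for all $b\ge2j+1$. By \eqref{eq:claim}, $\sD f_j=0$. Hence $\sN f_j=0$ and $G_1f_j=0$, so $Q_b=0$ for all $b\ge j+1$. Minimality forces $j=1$. Thus $\sD f_1=0$. Now
\[
f_1=-\kappa\,\eps^3\big(\sg_{\one_0}(0)\,\eta_*+O(\eps)\big),
\]
and $\sg_{\one_0}(0)\ne0$ by Lemma~\ref{lem:nonvanish}(2). Therefore $\sg_{\eta_*}=0$, and Lemma~\ref{lem:nonvanish}(3) concludes the proof.
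\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

In this section $\eps=0$. Let $h\in\cH$ be such that $f=\cK h$ belongs to $\cE$. For $|A|>1>|C|$ we set
\[
\hat h=\sum_{x,y}h(x,y)A^{-x}C^y=\sum_{x,y}h(x,y)A^{-x-y}B^{-y},
\]
and we define $\hat f$ in the same way. We also put
\[
U_1(C)=\sum_yh(0,y)C^y,\qquad U_2(A)=\sum_xh(x,0)A^{-x}.
\]
Near $\TT$, in the region $|A|>1>|C|$, the equation $\cK h=f$ reads
\begin{equation}\label{eq:kernel}
K\hat h=\hat f-\Phi_1-\Phi_2,
\end{equation}
where
\begin{align*}
\Phi_1&=\sum_{x,y}\sum_{m>x}\rho_m\,h(x,y)\,A^{m-x}C^y,\\
\Phi_2&=\sum_{x,y}\sum_{m>y}\rho_m\,h(x,y)\,B^{m-y}A^{-x-y}.
\end{align*}
The function $\hat f$ is holomorphic near $\TT$. The function $\Phi_1$ is holomorphic for $|A|<e^\delta$ and $|C|<1$, and $\Phi_2$ is holomorphic for $|B|<e^\delta$ and $|A|>1$.

\begin{lemma}\label{lem:Phi}
The function $\Phi_1$ extends holomorphically to the points of $\TT$ with $C\ne1$. The difference
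\[
\Phi_1-\frac{k(0;C)\,U_1(C)}{\beta(A;C)}
\]
extends holomorphically to the points of $\TT$ with $C=1$. The same statements hold with $(\Phi_1,U_1,A,C)$ replaced by $(\Phi_2,U_2,B,A)$.
\end{lemma}

\begin{proof}
Fix $C$ near $1$ with $|C|<1$. Divide \eqref{eq:kernel} by $k(A;C)$, expand in a Laurent series on a fixed circle $|A|=\varrho$ with $\varrho$ slightly larger than $1$, and keep the positive powers of $A$. The product $k(B;C)\hat h$ is a power series in $1/A$ with constant term $k(0;C)U_1(C)$. By \eqref{eq:WH} we obtain
\[
\frac{\Phi_1}{k(A;C)}=A\,k(0;C)\,U_1(C)+\bigg[\frac{\hat f-\Phi_2}{k(A;C)}\bigg]_{>0}.
\]
On the circle $|A|=\varrho$, the function in brackets is holomorphic in $C$ in a full neighbourhood of $1$. Its positive part is therefore holomorphic for such $C$ and $|A|<\varrho$.

Near another point of the unit circle the computation is the same, but the term with $U_1$ is absent. For $\Phi_2$ we fix $A$ and expand in powers of $B$.
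\end{proof}

On the branch $v=0$ of the curve $K=0$, each of $u$, $A$ and $C$ is a local coordinate at $p_0$, and $I=u^3$.

\begin{lemma}\label{lem:log}
There are a germ $\theta(C)$, independent of $h$, with $\theta(1)\ne0$, and a unique holomorphic germ $Z_h$, with $Z_h(0)=0$, such that
\[
U_1(C)-\theta(C)\,Z_h(I)\log(1-C)
\]
is holomorphic at $C=1$. If $Z_h=0$, then $h\in\cE$.
\end{lemma}

\begin{proof}
Restrict \eqref{eq:kernel} to the curve $uv=0$, and multiply it by the unit $\beta(A;C)\beta(A;B)\beta(B;A)$. By Lemma~\ref{lem:Phi} we get
\begin{equation}\label{eq:scalar}
\wt U_1(C)+\wt U_2(A)=g(u,v)\qquad(uv=0,\ |A|>1>|C|),
\end{equation}
where $g$ is holomorphic at the origin and
\begin{align*}
\wt U_1&=k(0;C)\,\beta(A;B)\,\beta(B;A)\,U_1,\\
\wt U_2&=k(0;A)\,\beta(A;B)\,\beta(A;C)\,U_2 .
\end{align*}
By their symmetries, the two prefactors are units depending only on $C$ and only on $A$, respectively.

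In what follows, a statement about a sector is meant for each closed subsector, close enough to the vertex. By \eqref{eq:coords}, on the branch $v=0$ we have $|C|<1$ for $\arg u\in(2\pi/3,5\pi/3)$, and $|A|>1$ for $\arg u\in(\pi/3,4\pi/3)$. On the branch $u=0$, both inequalities hold for $\arg v\in(2\pi/3,4\pi/3)$.

Put $\alpha(u)=\wt U_1(C(u,0))$. By \eqref{eq:scalar}, the formula $\alpha(u)=g(u,0)-\wt U_2(A(u,0))$ continues $\alpha$ to $\arg u\in(\pi/3,5\pi/3)$. The coefficients of $U_1$ and $U_2$ are square summable, so $\alpha(u)=O(|u|^{-1/2})$ in this sector.

The points $(u,0)$ and $(0,-\omega u)$ have the same coordinate $C$. The points $(0,-\omega u)$ and $(\omega^2u,0)$ have the same coordinate $A$. Applying \eqref{eq:scalar} at $(0,-\omega u)$, we find, for $\arg u\in(\pi,5\pi/3)$,
\[
\alpha(u)-\alpha(e^{-2\pi i/3}u)=g(0,-\omega u)-g(\omega^2u,0).
\]
The right side is holomorphic and vanishes at $0$. It can be written as $H(u)-H(\omega^2u)+\frac{2\pi i}3Z_h(u^3)$, with $H$ and $Z_h$ holomorphic and $Z_h(0)=0$. Then
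\[
\alpha(u)-H(u)-Z_h(u^3)\log u
\]
is invariant under the rotation by $2\pi/3$. It thus extends to a punctured disc, and the growth bound makes the singularity removable. This proves the first assertion.

Suppose that $Z_h=0$. Then $U_1$ is holomorphic at $1$, and so is $U_2$, by \eqref{eq:scalar}. By Lemma~\ref{lem:Phi}, the right side of \eqref{eq:kernel} is holomorphic near $\TT$. It vanishes on an open subset of each branch of $uv=0$, so it is divisible by $K$ near $p_0$. Since $K$ has no other zero on $\TT$, the function $\hat h$ extends holomorphically to a neighbourhood of $\TT$. Hence $h\in\cE$.
\end{proof}

\subsubsection*{End of the proof of Theorem~\ref{thm:key}}
We compute $Z_h$ for $h=W_0[\sg]$. We have
\[
M_p(0,y)=\frac{F_1\,C^{-y}}{B\,k(0;C)}+l_2(y).
\]
The transposition of $A$ and $B$ carries the first half of $\Gamma_0$ into the branch $v=0$, and leaves $C$ and $I$ unchanged. So, up to an exponentially decaying term,
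\[
h(0,y)=\int_1^{C(d,0)}\gamma(C)\,\sg(I)\,C^{-y}\,dC,\qquad
\gamma=\frac{F_1}{k(0;C)}\Big(\frac1B-\frac1A\Big)\frac{dI}{dC},
\]
where $\gamma$ is evaluated on the branch $v=0$. It vanishes to order exactly $3$ at $C=1$.

Summing over $y$ expresses $U_1$ as a Cauchy integral, whose singular part at $1$ is $-C\gamma(C)\sg(I)\log(1-C)$. It follows that
\[
Z_{W_0[\sg]}=\sg\,Z_{W_0[1]},
\]
and that $Z_{W_0[1]}$ has a simple zero at $0$. Given $f\in\cE$, take $\sg_f=Z_{\cG f}/Z_{W_0[1]}$. The function $h=\cG f-W_0[\sg_f]$ has $Z_h=0$, so it belongs to $\cE$ by Lemma~\ref{lem:log}.\qed

\section{The finiteness theorem}\label{sec:finite}

In view of Theorem~\ref{thm:rigid}, Theorem~\ref{intro:finite} follows from the next statement.

\begin{thm}\label{thm:finite}
If $\gcd S_0=1$, only finitely many sets $S\supset S_0$ are non-scattering.
\end{thm}

Suppose that there are infinitely many. By compactness, a sequence of distinct non-scattering sets containing $S_0$ converges pointwise to a set $S\supset S_0$. We write $\wt S\neq S$ for a term of the sequence, and put a tilde on all the objects attached to it. Let $n$ be the least integer lying in exactly one of $S$ and $\wt S$, so that $n\to\infty$. Then
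\[
\wt R(z)-R(z)=z^nD_n(z),
\]
where $D_n$ has coefficients in $\{0,\pm1\}$ and $D_n(0)\ne0$. After passing to a subsequence, $D_n$ converges in the unit disc to a function $D\neq0$.

Since $\wt R(r)=1/2+O(r^n)$, we have $\wt r-r=O(r^n)$. Hence, uniformly on a fixed neighbourhood of the closed unit disc,
\begin{equation}\label{eq:deltarho}
\wt\rho(X)-\rho(X)=\frac{(rX)^nD_n(rX)}{\big(1+R(rX)\big)\big(1+\wt R(\wt rX)\big)}+O(r^n).
\end{equation}

We work on the curves $K=0$ and $\wt K=0$. On them, $\psi_p/\Delta$, $\eta_p/\Delta$ and their analogues are holomorphic functions of $C$, on a neighbourhood of $1$ which does not depend on $n$.

\begin{lemma}\label{lem:stable}
For every small $\delta'>0$ we have
\[
\wt V(\la)-V(\la)=O\big((re^{\delta'})^n\,e^{\delta'|\la|}\big).
\]
For fixed $C\ne1$ near $1$, the multipliers and the coefficients of $\wt\psi_p$ converge to those of $\psi_p$, and $\wt\eta_p\to\eta_p$. The exponential decay bounds in these families are uniform in $n$. The set $S$ is non-scattering.
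\end{lemma}

\begin{proof}
By \eqref{eq:deltarho}, $\wt\rho-\rho$ is $O((re^{\delta'})^n)$ for $|X|\le e^{\delta'}$. For $C$ in a neighbourhood of $1$ depending only on $S$ and $\delta'$, the functions $s$ and $\log k$ are obtained from $K$ by Cauchy integrals over fixed circles on which $K$ does not vanish. So $\wt s-s$ and $\wt k-k$ satisfy the same bound.

On a small circle around $C=1$ the roots $A$ and $B$ are distinct. The bound therefore passes to them, to the data in \eqref{eq:M}, and to $E_p$. Cauchy's formula in $C$ transfers it to $V_0$, with the weight $e^{\delta'|\la|}$, and to $\eta_*$, with an exponentially decaying weight.

The difference $\wt K-K$ is symmetric and vanishes at $p_0$. On $\TT$ it is thus bounded by a constant times
\[
(re^{\delta'})^n\,(|A-1|^2+|C-1|^2).
\]
By coercivity, $\wt\cG\wt\eta_*-\cG\eta_*$ is $O((re^{\delta'})^n)$ in $\cH$. This proves the estimate for $V$. The convergence statements follow from the same bounds with one fixed $\delta'$. Finally, we pass to the limit in $[\wt\eta_p,\wt V]=0$.
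\end{proof}

By Lemma~\ref{lem:nonvanish}(3), $V-V_0\in\cE$. After decreasing $\delta$, the function $V$ is therefore quasi-exponential, with all multipliers equal to $1$.

Fix a real number $C<1$, close enough to $1$, such that $D(r/C)\ne0$. Let $p=(A,B,C)$ be a point near $p_0$ with $\wt K(p)=0$. The sum $A+B=\wt s(C)$ is real. By \eqref{eq:coords} and Lemma~\ref{lem:stable}, $A$ is not real for large $n$. So $B=\bar A$, and
\begin{equation}\label{eq:moduli}
1<|A|=|B|=C^{-1/2}<C^{-1}.
\end{equation}
We take for $A$ the root with positive imaginary part. The functions $\wt\psi_p$ and $V$ are non-resonant.

\begin{lemma}\label{lem:long}
Uniformly for large $n$ and all $m\ge1$,
\[
\sum_{i=1}^3[\wt\psi_p,T_i^mV]=P_n(m)\,C^{-m}+O(C^{-m/2}),
\]
where $P_n$ is a polynomial of degree at most $2$. As $n\to\infty$, it converges to a polynomial of degree exactly $2$.
\end{lemma}

\begin{proof}
All the sums in this proof run over $x,y\ge0$ and are regularized as in Lemma~\ref{lem:reg}. For $i=1$ we have
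\[
[\wt\psi_p,T_1^mV]=\sum\wt\psi_p(y,x)\,V(x+m,y)=O(m^3).
\]
The multipliers of $\wt\psi_p$ in its first variable are $A$, $B$ and $C$. So \eqref{eq:moduli} gives
\[
[\wt\psi_p,T_3^mV]=\sum\wt\psi_p(y+m,x)\,V(x,y)=O(C^{-m/2}).
\]
The remaining term is
\[
[\wt\psi_p,T_2^mV]=\sum\wt\psi_p(y,x+m)\,V(x,y+m).
\]
Insert \eqref{eq:psiwall} and \eqref{eq:Vwall}. The last sum in each of these formulas, as well as $V-V_0$, contributes a factor $O(e^{-\delta m})$. Two of the three cyclic terms carry the bounded factors $A^{-m}$ and $B^{-m}$. Up to an error $O(m^3)$, we are left with
\[
C^{-m}\cdot C(A-B)\wt F_1\sum\wt w_C(y)\,C^{-x}\sum_{j=0}^2v_j(x)(y+m)^j .
\]
This defines $P_n$, and its coefficients converge by Lemma~\ref{lem:stable}. The coefficient of $m^2$ is
\[
C(A-B)\wt F_1\Big(\sum_y\wt w_C(y)\Big)\Big(\sum_xv_2(x)C^{-x}\Big).
\]
Recall that $v_2$ is a non-zero multiple of $w_1$. By \eqref{eq:w}, none of these factors tends to zero.
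\end{proof}

\subsubsection*{End of the proof of Theorem~\ref{thm:finite}}
Since $\wt S$ is non-scattering, $[\wt\eta_p,\wt V]=0$. By Lemma~\ref{lem:stable}, with $\delta'$ small enough,
\[
[\wt\eta_p,V]=[\wt\eta_p,V-\wt V]=O\big((rC^{-2/3})^n\big).
\]
On the other hand, $\cK V=0$. So Lemma~\ref{lem:reg} gives
\[
[\wt\eta_p,V]=[\wt\psi_p,(\wt\cK-\cK)V]=-\sum_{m\ge1}(\wt\rho_m-\rho_m)\sum_{i=1}^3[\wt\psi_p,T_i^mV].
\]
Cauchy's inequality on the circle $|X|=C^{-2/3}$ and \eqref{eq:deltarho} show that
\[
\sum_m|\wt\rho_m-\rho_m|\,C^{-m/2}=O\big((rC^{-2/3})^n\big).
\]
Combining these estimates with Lemma~\ref{lem:long}, we obtain
\[
P_n\Big(X\frac d{dX}\Big)(\wt\rho-\rho)\Big|_{X=1/C}=O\big((rC^{-2/3})^n\big).
\]
Divide by $n^2(r/C)^n$ and let $n\to\infty$. The right side tends to $0$. By \eqref{eq:deltarho}, the left side tends to a non-zero multiple of
\[
\frac{D(r/C)}{\big(1+R(r/C)\big)^2}\ne0 .
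\]
This contradiction proves Theorem~\ref{thm:finite}, and with it Theorem~\ref{intro:finite}.\qed

\section{Restrictions depending on the row}

This section uses only Theorem~\ref{thm:G} and the encoding of tableaux by walks. Let $S_1,S_2,S_3$ be infinite sets of positive integers. Let $a(n)$ count the tableaux of shape $(n,n,n)$ whose run lengths in row $i$ belong to $S_i$. Put
\[
R_i(z)=\sum_{m\in S_i}z^m,\qquad q_i=\frac{R_i}{1+R_i},\qquad \partial=z\frac d{dz}.
\]
Each $q_i$ is an increasing bijection of $[0,1)$. Maximizing $z_1z_2z_3$ subject to $\sum q_i(z_i)=1$, we obtain a solution in $(0,1)^3$ of
\begin{equation}\label{eq:saddle}
\sum_iq_i(z_i)=1,\qquad \partial q_1(z_1)=\partial q_2(z_2)=\partial q_3(z_3).
\end{equation}
Given any such solution, we set $\zeta=z_1z_2z_3$ and $b_i=\partial^2q_i(z_i)$.

Consider the following random walk. After a run of steps $\ee_i$, it chooses $j\ne i$ with probability $q_j(z_j)/(1-q_i(z_i))$. It then makes a run of $m\in S_j$ steps $\ee_j$, with probability $z_j^m/R_j(z_j)$. We start it at $0$, as if a run of steps $\ee_3$ had just ended, and kill it when it leaves $\Omega$. The probabilities telescope along an excursion. So $a(n)\zeta^n$ is the probability that the walk is alive and ends a run at $0$ at time $3n$.

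The drift and the asymptotic covariance per run of the free walk are given by the derivatives at $\alpha=0$ of the logarithm of the Perron eigenvalue of the matrix $\big(\one_{i\ne j}R_j(z_je^{\alpha_j})\big)$, restricted to the plane $\sum\alpha_j=0$. This logarithm has the same zero set as $\sum q_j(z_je^{\alpha_j})-1$. By \eqref{eq:saddle}, the drift is zero, and the covariance form is a positive multiple of $\sum b_j\alpha_j^2$. It is positive definite on the plane, because the run lengths are independent and non-constant once the directions are given.

The linear map which makes this covariance the identity sends the quadrant to a wedge of angle $\varphi\in(0,\pi)$, where
\begin{equation}\label{eq:angle}
\cos\varphi=\frac{b_2}{\sqrt{(b_1+b_2)(b_2+b_3)}} .
\end{equation}
We set $\nu=\pi/\varphi$. The next lemma is a rough form, for our walk, of the asymptotics of \cite{DW}, together with the criterion of \cite{BRS}.

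\begin{lemma}\label{lem:exponent}
If the $S_i$ have finite complements, then $\sum_{m\ge n}a(m)\zeta^m=n^{-\nu+o(1)}$. If moreover $\nu\notin\QQ$, then $a$ is neither P-recursive nor asymptotic to $C\mu^nn^\vartheta$ with $C,\mu>0$ and $\vartheta\in\QQ$.
\end{lemma}

\begin{proof}
Suppose that all lengths larger than $N$ are allowed. The walk has bounded steps. It is driven by an irreducible finite Markov chain, whose state is the current direction together with the current run length, capped at $N+1$. So it differs by a bounded amount from a martingale with bounded increments, and it satisfies the functional central limit theorem. We measure distances in the wedge.

Consider a Brownian motion killed on leaving the wedge and started on the unit circle, and let $\Lambda$ be large. The conformal map $z\mapsto z^\nu$ gives two estimates, with a constant $c$ independent of $\Lambda$. The motion reaches the circle of radius $\Lambda$ with probability at most $c^{-1}\Lambda^{-\nu}$. If it starts in the middle third of its arc, it first reaches that circle in the middle third with probability at least $c\Lambda^{-\nu}$. Both estimates also hold for the circle of radius $1/\Lambda$.

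By the central limit theorem, they hold for the walk, with $c/2$ in place of $c$, when it starts at any radius larger than some $\varrho_0(\Lambda)$. Using long runs, the walk can go from $0$ to any point far from the walls. From any state at such a point, it can finish its run and then end a run at $0$. We apply the Markov property at the radii $\varrho_0\Lambda^j$, and then let $\Lambda\to\infty$. This shows that the probability of reaching the radius $\varrho$, and later ending a run at $0$, is $\varrho^{-2\nu+o(1)}$.

Fix a small $\gamma>0$. By the central limit theorem, the probability of staying within the radius $n^{1/2-\gamma}$ during $3n$ steps is $O(e^{-cn^{2\gamma}})$. By Azuma's inequality, so is the probability of reaching the radius $n^{1/2+\gamma}$ within $3n$ steps. The expected number of returns to $0$ is finite, since from $0$ the walk is killed before returning with positive probability. The first assertion follows.

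Consequently, for an integer $j>\nu$,
\[
\sum_nn^ja(n)\zeta^ne^{-n\eps}=\eps^{\nu-j+o(1)}\qquad(\eps\to0^+).
\]
If $a$ is P-recursive, Theorem~\ref{thm:G} forces $\nu\in\QQ$. If $a(n)\sim C\mu^nn^\vartheta$, the first assertion gives $\mu=1/\zeta$ and $\vartheta=-\nu-1$.
\end{proof}

Theorem~\ref{intro:rows} now follows from the next statement.

\begin{thm}\label{thm:rows}
Let $S_1,S_2,S_3$ be the complements of three independent uniform subsets of $\{1,\dots,N\}$. With probability tending to $1$ as $N\to\infty$, the exponent $\nu$ is irrational.
\end{thm}

\begin{proof}
In logarithmic coordinates, a vector $\alpha$ in the kernel of the Jacobian of \eqref{eq:saddle} satisfies $\sum\alpha_j=0$ and $b_1\alpha_1=b_2\alpha_2=b_3\alpha_3$. Then $\sum b_j\alpha_j^2=0$, so $\alpha=0$. Thus $(z_1,z_2,z_3)$ is a non-degenerate solution of three polynomial equations over $\QQ$ of degree $O(N)$.

By B\'ezout's theorem and \eqref{eq:angle}, $\cos2\varphi$ is algebraic of degree $O(N^3)$. If $\varphi/\pi$ is rational, its denominator is therefore $O(N^4)$. So there are only $O(N^8)$ values of $\varphi$ to avoid. We show that each of them is taken with very small probability.

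Fix any triple of infinite sets, and a solution of \eqref{eq:saddle} for it. One of the derivatives $\partial\varphi/\partial b_i$ is non-zero there: we can take $i=1$ if $b_2\ne0$, and $i=2$ otherwise. Choose $g$ with $z_i^g<1/4$. Let $\mathcal U$ be the set of triples of infinite sets which agree with the given one up to a large integer $n_0$. By the implicit function theorem, each triple in $\mathcal U$ has a solution of \eqref{eq:saddle} close to the given one, with uniform bounds on the inverse of the Jacobian.

Consider two triples in $\mathcal U$ which differ only in row $i$, and only at integers congruent to $n_0$ modulo $g$. Let $n>n_0$ be the first of these integers. The two series $R_i$ differ by $\pm z^nD(z)$, where $D\geq1/2$ near $z_i$ and the derivatives of $D$ are uniformly bounded there. Now let $(z_1,z_2,z_3)$ denote the solution for the first of the two triples. The two solutions differ by $O(nz_i^n)$. So do the two values of $b_j$, for $j\ne i$. The two values of $b_i$ differ by
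\[
\pm\frac{n^2z_i^nD(z_i)}{(1+R_i(z_i))^2}+O(nz_i^n).
\]
If $n_0$ is large enough, the two angles are therefore distinct.

We condition on all the other random choices. It follows that the random triple lies in $\mathcal U$ and has a prescribed angle with probability at most $2^{-\lfloor(N-n_0)/g\rfloor}$. So the probability that it lies in $\mathcal U$ and has $\nu\in\QQ$ tends to $0$.

For the uniform Bernoulli measure, almost every triple consists of infinite sets. Hence finitely many cylinders $\mathcal U$ cover a set of measure as close to $1$ as we wish. For large $N$, this measure is the probability that our random triple lies in one of them. The theorem follows.
\end{proof}

\end{document}
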